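# Optimal Classification of Quantum States from Partial Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can recognize entanglement from a few correlators when the states belong to a small known family. Without such prior knowledge, exact classification requires tomography, which takes about $d^4$ expectation values for two $d$-level systems. Here we determine the cost of certifying an arbitrary state at trace distance at least $\epsilon$ from the separable states. For large $d$ and $\epsilon$ below a universal constant, $\Theta(\min\{d^3/\epsilon^2,d^4\})$ expectation values are necessary and sufficient. Random local correlators, fed to one hidden layer of CHSH-like inequalities, attain the $d^3/\epsilon^2$ rate, and adaptively chosen global observables cannot improve it. We also show that, for $\epsilon\ge d^{-1/2}$, the least number of linear witnesses detecting all such states is $\exp\Theta(d^3/\epsilon^2)$. The lower bounds come from bound entangled states built on an expander graph.

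---

Machine learning has become a common way to extract properties of quantum states from incomplete data. Ma and Yung [1] turned Clauser-Horne-Shimony-Holt (CHSH) inequalities into trainable classifiers of separability. Gao *et al.* [2] realized such a classifier with photons. From four correlators, their network labeled a three-parameter family of two-qubit Werner-like states with a match rate of 99.7%. Both works suggest that the hidden layer acts as a collection of linear inequalities. Numerical studies have found savings over tomography for wider classes of small systems, using random local measurements [3] or deep networks [4].

The question left open is how this advantage scales. When nothing is known about a state, how many features must be measured, and how many inequalities must the hidden layer hold?

Some margin is unavoidable, since detecting every entangled state requires tomography [5,6]. Liu *et al.* [7] proved that random states with a $k$-dimensional environment require $\Omega(k/\ln k)$ observables and $e^{\Omega(k)}$ witnesses, and gave similar bounds for adaptive measurements. On $\mathbb C^d\otimes\mathbb C^d$, those states typically lie at distance $\epsilon$ from the separable set only if $k=O(d^2/\epsilon^2)$. To our knowledge, the number of observables needed at a fixed distance was therefore known only to lie between roughly $d^2$ and $d^4$. Aubrun and Szarek [8] showed that $\exp(cd^3/\ln d)$ positive maps are needed to detect all entanglement that survives white noise. Such states can have vanishing trace distance from the separable set, so that bound does not apply at a fixed distance. The number of copies, a different resource, is studied in Ref. [9].

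Here we close the gap up to constant factors. We work on $\mathbb C^{d_A}\otimes\mathbb C^{d}$, with $2\le d_A\le d$ and $D=d_Ad$. A state $\rho$ is *$\epsilon$-far* if $\frac12\|\rho-\sigma\|_1\ge\epsilon$ for every separable $\sigma$. A *feature* is an expectation value $\mathrm{tr}(O\rho)$. As in Ref. [7], a list of features *certifies* entanglement if no separable state reproduces it. We show that the number of features needed is of order

$$M=d_Ad^2\min\{\epsilon^{-2},\,d_A\}. \tag{1}$$

For $N$ qubits split evenly and a fixed small $\epsilon$, this is $2^{3N/2}$, compared with $4^N$ for tomography. Throughout, $c$ and $C$ denote positive universal constants whose values may change.

We first construct the classifier. A *random dichotomic observable* is $U\Lambda U^\dagger$, where $U$ is Haar distributed and $\Lambda$ is diagonal with independent uniform signs. Alice and Bob independently draw $m$ such observables each and measure the correlators $x_j=\langle A_j\otimes B_j\rangle$. For every $s\in\{\pm1\}^m$, separable states obey the CHSH-like inequality

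$$s\cdot x\le\beta_s,\qquad \beta_s=\max_{\|a\|=\|b\|=1}\sum_{j=1}^m s_j\langle a|A_j|a\rangle\langle b|B_j|b\rangle. \tag{2}$$

We assign one neuron to each inequality and allow an input error $\eta$:

$$f(x)=\sum_{s\in\{\pm1\}^m}\mathrm{ReLU}\,(s\cdot x-\beta_s-m\eta). \tag{3}$$

The label is "entangled" if $f(x)>0$, and "separable" otherwise.

**Theorem 1.** *Let $0<\epsilon\le1$, $m\ge Cd_Ad^2/\epsilon^2$ and $\eta=c\epsilon/D$. Allow an arbitrary error of at most $\eta$ in each input. For every draw of the observables, the network (3) labels all separable states correctly. For each $\epsilon$-far state, with probability at least $1-e^{-d}$ over the draw, it gives the correct label for all allowed errors.*

The expected match rate is thus at least $1-e^{-d}$ on any ensemble of separable and $\epsilon$-far states fixed before the draw. When $\epsilon<d_A^{-1/2}$, tomography uses at most $D^2=M$ features. Hence $O(M)$ features always suffice.

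Next, we show that no choice of observables does better. A *strategy* may request exact expectation values of arbitrary observables of the joint system. It may choose each one using randomness and all earlier answers.

**Theorem 2.** *There are universal constants $d_0$ and $\epsilon_0>0$ with the following property. For $d_A\ge d_0$ and $0<\epsilon\le\epsilon_0$, there is an ensemble $\mu$ of $\epsilon$-far states, all with positive partial transpose (PPT), such that any strategy using at most $cM$ features certifies $\rho\sim\mu$ with probability at most $4e^{-d}$.*

In other words, almost every state of $\mu$ has a separable twin with exactly the same measured features. Consider any trained network with a deterministic rule for choosing at most $cM$ features. On the balanced test set formed by these states and their twins, its match rate is at most $\frac12+2e^{-d}$, whatever its depth or width.

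The states of $\mu$ perturb the maximally mixed state by Gaussian blocks. The blocks sit on the edges of an expander graph whose vertices are Alice's basis vectors, giving $\Theta(M)$ parameters. Expansion prevents a witness from gaining much by concentrating on a few of Alice's levels. The randomness of the blocks prevents it from gaining much by concentrating on small subspaces of Bob, even if these vary from vertex to vertex. A constant fraction of the parameters must then be measured.

Finally, we turn to the hidden layer. A *witness* is a Hermitian $W$ that is nonnegative on product vectors, and it *detects* $\rho$ if $\mathrm{tr}(W\rho)<0$. Each neuron of Eq. (3) is a witness.

**Theorem 3.** *Let $d_A\ge d_0$ and $d_A^{-1/2}\le\epsilon\le\epsilon_0$. The least number $N_w$ of witnesses that together detect all $\epsilon$-far states satisfies*

$$c\,d_Ad^2/\epsilon^2\le\ln N_w\le C\,d_Ad^2/\epsilon^2. \tag{4}$$

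*The lower bound already holds for detecting $\rho\sim\mu$ with probability $1/2$.*

The $2^m$ neurons of Eq. (3) are therefore optimal, up to the constant in the exponent, among classifiers that report entanglement when one of a list of valid inequalities is violated.

In summary, classification from partial information extends from a known two-qubit family to arbitrary bipartite states with a margin. At a fixed small margin, the saving over tomography is a factor of the order of the smaller local dimension, and no certifying strategy saves more.

## Appendix

### A. Remarks on the model and the tools

On the family of Ref. [2], prior knowledge makes an exact rule possible. Let $\rho=p|\psi\rangle\langle\psi|+(1-p)I/4$ with $|\psi\rangle=\cos\theta|HV\rangle+e^{i\phi}\sin\theta|VH\rangle$. The PPT criterion shows that $\rho$ is entangled exactly when $p+2p|\sin2\theta|>1$, that is, when

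$$-\langle\sigma_z\sigma_z\rangle+2\sqrt{\langle\sigma_x\sigma_x\rangle^2+\langle\sigma_x\sigma_y\rangle^2}>1.$$

Our theorems concern scaling without such knowledge. The constants are not optimized, and those in the lower bounds are far from experimental scales. We count expectation values, not copies or running time. Theorem 2 does not cover tests that use private randomness and accept false positives. Theorem 3 does not bound the size of networks of arbitrary architecture.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for Schatten norms, and $\|\cdot\|_{L^p}$ for moments of random variables. We use standard concentration bounds [10,11] and the following three facts.

*Nets.* For Hermitian $X$, let $h(X)=\max|\langle ab|X|ab\rangle|$ over unit product vectors. Take $1/8$-nets of the two unit spheres. Their product has at most $17^{2d_A+2d}\le e^{12d}$ points. Replacing $a$ or $b$ by a nearest net point changes $\langle ab|X|ab\rangle$ by at most $h(X)/4$. Hence

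$$h(X)\le2\max_{\rm net}|\langle ab|X|ab\rangle|. \tag{5}$$

*Gaussian matrices.* Let $G_e$ be independent $d\times d$ matrices with independent centered complex Gaussian entries of variance $1/d$. Let $b_e$ be fixed $k\times k$ matrices with $k\le d^2$. For $d$ above a universal constant,

$$\mathbb E\Big\|\sum_e b_e\otimes G_e\Big\|\le3\max\Big\{\Big\|\sum_e b_e^\dagger b_e\Big\|,\Big\|\sum_e b_eb_e^\dagger\Big\|\Big\}^{1/2}. \tag{6}$$

This is the Haagerup-Thorbjørnsen inequality [12] in the form given by Pisier [13]. There the prefactor is $(1+\delta)\big(2+\gamma_\delta\sqrt{(1+\ln k)/d}\big)$ for any $\delta>0$, with $\gamma_\delta$ depending only on $\delta$.

*Expanders.* Friedman's theorem [14] implies the following. For each even $q_0\ge4$ there is an $n_0$ such that, on any number of vertices at least $n_0$, some simple $q_0$-regular graph has all nontrivial eigenvalues of modulus at most $3\sqrt{q_0}$.

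### B. Performance of the classifier with random correlators

We prove Theorem 1. The underlying principle is that a convex set of small width can be separated from a distant point by few random measurements. It is familiar from Gordon's theorem [15] and one-bit compressed sensing [16]. The width of the separable set was estimated in Ref. [17].

Let $A$ be a random dichotomic observable on $\mathbb C^k$. For Hermitian $X$ and $p\ge2$,

$$\mathbb E(\mathrm{tr}AX)^2=\frac{\|X\|_2^2+(\mathrm{tr}X)^2}{k+1},\qquad \|\mathrm{tr}AX\|_{L^p}\le C\sqrt p\,\|\mathrm{tr}AX\|_{L^2}. \tag{7}$$

The identity follows by averaging over the signs and then over a Haar vector. For the inequality, write $X=X_0+(\mathrm{tr}X)I/k$. Given the signs, $\mathrm{tr}AX_0$ is a centered $2\|X_0\|_2$-Lipschitz function of $U$. Its $L^p$ norm is therefore at most $C\sqrt{p/k}\,\|X_0\|_2$ [11]. The remaining term is $\mathrm{tr}X/k$ times a sum of $k$ independent signs, so its $L^p$ norm is at most $C\sqrt{p/k}\,|\mathrm{tr}X|$.

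For a Hermitian operator $X$ of the joint system, set $\xi(X)=\sqrt D\,\mathrm{tr}[(A\otimes B)X]$. Apply Eq. (7) to each factor, using Minkowski's integral inequality to exchange the two averages. This gives

$$\mathbb E\,\xi(X)^2=\frac{D\,\big[\|X\|_2^2+\|\mathrm{tr}_AX\|_2^2+\|\mathrm{tr}_BX\|_2^2+(\mathrm{tr}X)^2\big]}{(d_A+1)(d+1)},\qquad \|\xi(X)\|_{L^p}\le Cp\,\|\xi(X)\|_{L^2}.$$

In particular, $\|\xi(\tau)\|_{L^p}\le Cp$ for every state $\tau$. Hölder's inequality also gives

$$\mathbb E|\xi(X)|\ge\frac{\|\xi(X)\|_{L^2}^3}{\|\xi(X)\|_{L^4}^2}\ge c\|X\|_2\ge \frac{c\|X\|_1}{\sqrt D}.$$

Fix an $\epsilon$-far state $\rho$. The convex set $\{\xi(\rho-\sigma):\sigma\text{ separable}\}$ misses the open $L^1$ ball of radius $\Delta=c_1\epsilon/\sqrt D$, for a universal $c_1\in(0,1]$. By the Hahn-Banach theorem, there is a function $g(A,B)\in[-1,1]$ such that

$$\mathbb E[g\,\xi(\rho-\sigma)]\ge\Delta\quad\text{for every separable }\sigma. \tag{8}$$

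Draw conditionally independent signs $s_j$ with means $g(A_j,B_j)$, and put

$$T=\frac{\sqrt D}{m}\sum_j s_jA_j\otimes B_j.$$

For a fixed state $\tau$, $\mathrm{tr}(T\tau)$ is an average of independent variables with $L^p$ norms at most $Cp$. Bernstein's inequality gives

$$\Pr\big(|\mathrm{tr}[(T-\mathbb ET)\tau]|>\Delta/8\big)\le2e^{-cm\Delta^2}.$$

Apply this to $\rho$ and to all points of the net in Eq. (5). The total failure probability is at most $4e^{12d-cm\Delta^2}$, which is at most $e^{-d}$ for $m\ge CDd/\epsilon^2$. Outside this event, Eq. (8) yields $\mathrm{tr}[T(\rho-\sigma)]\ge5\Delta/8$ for every separable $\sigma$.

Set $\eta=\Delta/(4\sqrt D)$. The exact correlators of $\rho$ then satisfy $s\cdot x-\beta_s>2m\eta$. Input errors change $s\cdot x$ by at most $m\eta$, so neuron $s$ is active. For a separable state, Eq. (2) shows that no neuron is active. ∎

### C. Entangled states on an expander graph

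Fix $\alpha=1/5000$ and an even integer $q_0\ge(18/\alpha^6)^2$. Put $\epsilon_0=q_0^{-1/2}$, and let $d_0\ge n_0$ be sufficiently large. Define

$$t=\Big\lfloor\min\Big\{\frac1{q_0\epsilon^2},\frac{d_A}{n_0}\Big\}\Big\rfloor\ge1,\qquad q=q_0t,\qquad n=t\lfloor d_A/t\rfloor.$$

Take a $q_0$-regular expander on $\lfloor d_A/t\rfloor$ vertices. Replace each vertex by $t$ copies and each edge by a complete bipartite graph. This tensors the adjacency matrix with the all-ones matrix $J_t$. The result is a simple $q$-regular graph on $n$ vertices, with adjacency matrix $\Gamma$, such that

$$\Big\|\Gamma-\frac qnJ_n\Big\|\le\alpha q,\qquad \frac{d_A}2\le n\le d_A,\qquad c\min\{\epsilon^{-2},d_A\}\le q\le\epsilon^{-2}. \tag{9}$$

Let $V$ be the real vector space of tuples $Y=(Y_e)$ of complex $d\times d$ matrices, one for each edge $e=\{u<v\}$. Give it the inner product $\langle Y,Y'\rangle=\mathrm{Re}\sum_e\mathrm{tr}(Y_e^\dagger Y'_e)$ and the corresponding norm $|Y|$. Its dimension is

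$$\mathcal N=qnd^2\ge cM.$$

On $\mathbb C^n\otimes\mathbb C^d$ define

$$\hat Y=\sum_e\big(|u\rangle\langle v|\otimes Y_e+|v\rangle\langle u|\otimes Y_e^\dagger\big),\qquad \rho_Y=\frac1{nd}\Big(I+\frac{56}q\hat Y\Big). \tag{10}$$

Extend both operators by zero to $\mathbb C^{d_A}\otimes\mathbb C^d$. The operator $\rho_Y$ always has unit trace.

Let $G=(G_e)$ be as in Eq. (6). It is an isotropic Gaussian vector in $V$ with coordinate variance $1/(2d)$. An $\ell$-Lipschitz function of $G$ therefore exceeds its mean by more than $\ell$ with probability at most $e^{-d}$.

**Lemma 1.** *With probability at least $1-4e^{-d}$, $\rho_G$ is an $\epsilon$-far PPT state.*

*Proof.* The norm of $\sum_e|u\rangle\langle v|\otimes G_e$ is a 1-Lipschitz function of $G$, and its mean is at most $3\sqrt q$ by Eq. (6). Thus $\|\hat G\|\le8\sqrt q$, except with probability $e^{-d}$. The partial transpose of $\hat G$ has the same distribution and obeys the same bound. Since $56\cdot8\le\sqrt q$, these two bounds make $\rho_G$ a PPT state.

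For a unit product vector, $\langle ab|\hat G|ab\rangle$ is a centered Gaussian of variance $\frac2d\sum_e|a_u|^2|a_v|^2\le1/d$. Equation (5) gives $h(\hat G)\le12$, except with probability $2e^{12d-18d}\le e^{-d}$.

The variable $d\,\mathrm{tr}\hat G^2$ is chi-squared with $\mathcal N$ degrees of freedom. Hence $\mathrm{tr}\hat G^2\ge qnd/2$, except with probability $e^{-\mathcal N/16}\le e^{-d}$. In that case $\mathrm{tr}(\hat G\rho_G)\ge28$.

When all four bounds hold, every separable $\sigma$ satisfies

$$\|\rho_G-\sigma\|_1\ge\frac{\mathrm{tr}[\hat G(\rho_G-\sigma)]}{\|\hat G\|}\ge\frac{28-12}{8\sqrt q}\ge2\epsilon. \qquad∎$$

Using a random perturbation as its own witness follows the treatment of unstructured random states in Refs. [9,18]. We let $\mu$ be the law of $\rho_G$, conditioned on the event of Lemma 1.

### D. The relation between witnesses and the ensemble

The next lemma is the main step. On a single set of high probability, every witness is bounded below by an affine function of small slope.

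**Lemma 2.** *There are a universal constant $L\ge1$ and a closed convex set $K\subset V$, with $\Pr(G\notin K)\le e^{-d}$, having the following property. For each unit-trace witness $W$ on $\mathbb C^n\otimes\mathbb C^d$, there is a $w\in V$ such that*

$$|w|\le\frac L{\sqrt{qnd}},\qquad nd\,\mathrm{tr}(W\rho_Y)\ge\frac12+\langle w,Y\rangle\quad\text{for all }Y\in K. \tag{11}$$

*Proof.* **Step 1: the set $K$.** Call a family $(X_u)$ of positive semidefinite $d\times d$ matrices *admissible* if $\|X_u\|_2\le1$ and $\mathrm{tr}X_u\le\alpha^3\sqrt d$ for every vertex $u$. Define

$$\Phi(Y)^2=\sup_{\text{admissible}}\ \sum_e\sum_{i,j\in e}\mathrm{tr}(X_jY_eX_iY_e^\dagger),$$

$$\nu(Y)=8\alpha q\max_e\|Y_e\|+3\alpha^{-2}\sqrt{q/n}\;\Phi(Y).$$

Each summand in $\Phi^2$ equals $\|X_j^{1/2}Y_eX_i^{1/2}\|_2^2$, so $\Phi$ and $\nu$ are seminorms. Set $K=\{Y:\nu(Y)\le39\alpha q\}$.

**Step 2: the probability of $K$.** There are $nq/2\le d^2$ edges. Equation (6) with $b_e=|e\rangle\langle e|$ gives $\mathbb E\max_e\|G_e\|\le3$.

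For an admissible family,

$$\mathbb E\,\mathrm{tr}(X_jG_eX_iG_e^\dagger)=\frac{\mathrm{tr}X_i\,\mathrm{tr}X_j}{d}\le\alpha^6.$$

The sum defining $\Phi(G)^2$ has $2nq$ terms. Its deviation from its mean is the quadratic form of

$$\mathcal T=\sum_e a_e\otimes\big(G_e\otimes\bar G_e-\mathbb E\,G_e\otimes\bar G_e\big),\qquad a_e=(|u\rangle+|v\rangle)(\langle u|+\langle v|),$$

evaluated at the vector $\sum_u|u\rangle\otimes\mathrm{vec}X_u$. This vector has squared norm at most $n$. Hence

$$\Phi(G)^2\le2\alpha^6nq+n\|\mathcal T\|.$$

We bound $\mathcal T$ by decoupling, as is done for random quantum expanders [19]. Let $G'$ be an independent copy of $G$. By Jensen's inequality, replacing each $\mathbb E\,G_e\otimes\bar G_e$ by $G'_e\otimes\bar G'_e$ cannot decrease the expected norm. The pair $(G\pm G')/\sqrt2$ has the same law as $(G,G')$. This substitution turns $G_e\otimes\bar G_e-G_e'\otimes\bar G_e'$ into $G_e\otimes\bar G'_e+G'_e\otimes\bar G_e$. Therefore

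$$\mathbb E\|\mathcal T\|\le2\,\mathbb E\Big\|\sum_e(a_e\otimes\bar G'_e)\otimes G_e\Big\|.$$

The matrix $\sum_e a_e^2=2(qI+\Gamma)$ has norm $4q$. Apply Eq. (6) conditionally on $G'$, with coefficients of size $nd\le d^2$. We obtain

$$\mathbb E\|\mathcal T\|\le2\cdot3\cdot2\sqrt q\;\mathbb E\max_e\|G'_e\|\le36\sqrt q\le2\alpha^6q.$$

It follows that $\mathbb E\Phi(G)\le2\alpha^3\sqrt{nq}$, and so $\mathbb E\nu(G)\le24\alpha q+6\alpha q=30\alpha q$.

Since $\Phi(Y)\le2|Y|$ and $q\le n$, the Lipschitz constant of $\nu$ is at most $8\alpha q+6\alpha^{-2}\le9\alpha q$. Gaussian concentration gives $\Pr(G\notin K)\le e^{-d}$.

**Step 3: factorization of a witness.** Write $W=\sum_{u,v}|u\rangle\langle v|\otimes W_{uv}$. The diagonal blocks are positive semidefinite. Thus $W_{uu}=r_u^2\omega_u$, where the $\omega_u$ are states, $r_u\ge0$ and $\sum_ur_u^2=1$.

Split the spectrum of $\omega_u$ at $1/(\alpha^6d)$. Write $\omega_u=X_u^2+R_u^2$ with $X_u,R_u\ge0$, where $X_u^2$ contains the eigenvalues above this threshold. There are at most $\alpha^6d$ of these, so $(X_u)$ is admissible by the Cauchy-Schwarz inequality. Also,

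$$\|R_u\|\le\frac1{\alpha^3\sqrt d},\qquad\|R_u\|_2\le1.$$

For every vector $b$, the matrix $(\langle b|W_{uv}|b\rangle)_{u,v}$ is positive semidefinite, because $W$ is a witness. Its $2\times2$ minors give

$$|\langle b|W_{vu}|b\rangle|\le\tfrac12r_ur_v\langle b|\omega_u+\omega_v|b\rangle=\tfrac12r_ur_v\langle b|F_eF_e^\dagger|b\rangle,$$

where $F_e=[\,X_u\ \ X_v\ \ R_u\ \ R_v\,]$ is a $d\times4d$ matrix.

A Hermitian matrix lying between $-FF^\dagger$ and $FF^\dagger$ equals $FZF^\dagger$ for some $\|Z\|\le1$, as one sees by conjugating with the pseudoinverse of $F$. Applying this to the Hermitian real and imaginary parts of $W_{vu}$ gives

$$W_{vu}=r_ur_vF_eZ_eF_e^\dagger,\qquad\|Z_e\|\le1. \tag{12}$$

In particular, $\|W_{vu}\|_1\le r_ur_v\|F_e\|_2^2=2r_ur_v$.

**Step 4: three contributions.** We split

$$\mathrm{tr}(W\hat Y)=2\,\mathrm{Re}\sum_e\mathrm{tr}(W_{vu}Y_e).$$

Let $S=\{u:r_u^2>1/(\alpha^2n)\}$, so that $|S|\le\alpha^2n$.

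(i) *Edges meeting $S$.* By Eq. (9),

$$\sum_{e\cap S\ne\emptyset}r_ur_v\le\sum_{u\in S}\sum_v\Gamma_{uv}r_ur_v\le\frac qn\sqrt{|S|\,n}+\alpha q\le2\alpha q.$$

These edges contribute at most $8\alpha q\max_e\|Y_e\|$ in modulus.

On every other edge, $r_ur_v\le1/(\alpha^2n)$. For these edges we expand Eq. (12) into its sixteen block terms.

(ii) *The twelve terms containing $R_u$ or $R_v$.* Each has Hilbert-Schmidt norm at most $r_ur_v/(\alpha^3\sqrt d)$. Summed over the edges, they contribute $\langle w',Y\rangle$, where $w'\in V$ depends only on $W$ and

$$|w'|\le\frac{2\cdot12}{\alpha^5n\sqrt d}\sqrt{\frac{nq}2}\le17\alpha^{-5}\sqrt{\frac q{nd}}.$$

(iii) *The four terms $r_ur_vX_iZX_j$, with $i,j\in e$ and $\|Z\|\le1$.* Since $\|X_i^{1/2}\|_4\le1$, Hölder's inequality gives

$$|\mathrm{tr}(X_iZX_jY_e)|\le\|X_jY_eX_i\|_1\le\|X_j^{1/2}Y_eX_i^{1/2}\|_2.$$

There are at most $2nq$ such terms in all. By the Cauchy-Schwarz inequality, their total contribution has modulus at most

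$$\frac2{\alpha^2n}\sqrt{2nq}\;\Phi(Y)\le3\alpha^{-2}\sqrt{q/n}\;\Phi(Y).$$

Together these estimates give $|\mathrm{tr}(W\hat Y)-\langle w',Y\rangle|\le\nu(Y)$ for all $Y\in V$. Put $w=56w'/q$ and $L=56\cdot17\alpha^{-5}$. Since $56\cdot39\alpha<1/2$, Eq. (11) follows. ∎

An operator of unit trace that is nonnegative on all witnesses is a separable state, by convex separation. Every nonzero witness has positive trace. Lemma 2 therefore implies

$$Y\in K\ \text{ and }\ |Y|^2\le\frac{qnd}{4L^2}\quad\Longrightarrow\quad\rho_Y\text{ is a separable state}. \tag{13}$$

### E. The number of features

We prove Theorem 2. Set $\gamma=1/(4L^2)$ and let $m\le\gamma\mathcal N$. By conditioning on its random seed, we may assume that the strategy is deterministic. We take it to be measurable and extend it arbitrarily to answers that come from no state. We can then run it on $\rho_G$ before conditioning on the event of Lemma 1.

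Each answer is an affine function of $G$. Orthonormalize the linear parts as they arrive, adding a new direction whenever a query is redundant or the strategy has stopped. This produces orthonormal vectors $o_1,\dots,o_m\in V$ whose span contains the linear parts of all queries. Each $o_k$ depends only on the earlier values $g_i=\langle o_i,G\rangle$.

Conditionally on $g_1,\dots,g_k$, the residual $G-\sum_{i\le k}g_io_i$ is a centered isotropic Gaussian on $\{o_1,\dots,o_k\}^\perp$, with coordinate variance $1/(2d)$. This standard fact follows by induction, since $o_{k+1}$ is fixed under the conditioning and orthogonal components of an isotropic Gaussian are independent.

Let $Y=\sum_{i\le m}g_io_i$. It has three properties.

1. The operator $\rho_Y$ gives the same answer as $\rho_G$ to every query made.
2. The variable $2d|Y|^2$ is chi-squared with $m$ degrees of freedom.
3. The vector $2Y-G$ has the same law as $G$, because the residual is conditionally symmetric.

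The vector $Y$ is the midpoint of $G$ and $2Y-G$. By property 3 and convexity, $\Pr(Y\notin K)\le2e^{-d}$. By property 2 and the identity $\mathbb E\,e^{\chi_m^2/4}=2^{m/2}$,

$$\Pr\Big(|Y|^2>\frac{qnd}{4L^2}\Big)=\Pr(\chi^2_m>2\gamma\mathcal N)\le2^{m/2}e^{-\gamma\mathcal N/2}\le e^{-\gamma\mathcal N/7}\le e^{-d},$$

provided $d_0$ is large enough.

By Eq. (13) and property 1, $\rho_Y$ is a separable twin of $\rho_G$, except with probability $3e^{-d}$. Under $\mu$, the exceptional probability is at most $3e^{-d}/(1-4e^{-d})\le4e^{-d}$. Since $\gamma\mathcal N\ge cM$, the theorem follows. ∎

### F. The number of hidden neurons

We prove Theorem 3, beginning with the lower bound. Compress each witness to $\mathbb C^n\otimes\mathbb C^d$, discard those that vanish, and normalize the rest to unit trace. If $G\in K$, Eq. (11) shows that $W$ detects $\rho_G$ only if $\langle w,G\rangle<-1/2$. This Gaussian variable has variance at most $L^2/(2\mathcal N)$, so the event has probability at most $e^{-\gamma\mathcal N}$.

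A list of $N_w$ witnesses thus detects $\rho\sim\mu$ with probability at most $2(e^{-d}+N_we^{-\gamma\mathcal N})$. To reach probability $1/2$, it needs $N_w\ge e^{\gamma\mathcal N}/8$. In the stated range, $\gamma\mathcal N\ge cd_Ad^2/\epsilon^2$.

For the upper bound, take $m=\lceil Cd_Ad^2/\epsilon^2\rceil$ and $\eta$ as in Theorem 1. The set of $\epsilon$-far states contains an $\eta$-net, in trace norm, of size at most $(3/\eta)^{D^2}$. Draw $\ell=\lceil D^2\ln(3/\eta)\rceil$ independent networks. Since $(3/\eta)^{D^2}e^{-d\ell}<1$, there is a draw in which each net point is labeled correctly, for all allowed errors, by at least one network.

The correlators of any $\epsilon$-far state differ by at most $\eta$ from those of a net point. The $\ell\,2^m$ witnesses $(\beta_s+m\eta)I-\sum_js_jA_j\otimes B_j$ of these networks therefore detect every $\epsilon$-far state. Finally, $\ln(\ell\,2^m)\le Cm$. ∎

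### G. Performance of classifiers with deterministic features

The random draw in Theorem 1 cannot be replaced by one choice that works for all states. The following is a version of Refs. [5,6] with a margin.

**Proposition.** *Let $d_A$ exceed a universal constant. Any deterministic strategy using at most $D^2/2-1$ features receives identical answers from $I/D$ and from some $\frac1{256}$-far state.*

*Proof.* Run the strategy on $I/D$. Let $H$ be a standard Gaussian vector in the space of Hermitian matrices orthogonal to $I$ and to all the queries. This space has dimension at least $D^2/2$.

The matrix $H$ is a conditional expectation of a matrix from the Gaussian unitary ensemble, whose mean norm is at most $2\sqrt D$ [20]. By the Jensen and Markov inequalities, $\|H\|\le4\sqrt D$ with probability at least $1/2$. As in Lemma 1, the bounds $\|H\|_2^2\ge D^2/4$ and $h(H)\le12\sqrt d$ hold except with probability $2e^{-d}$.

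Choose $H$ satisfying all three bounds. The state $\rho=\big(I+H/(4\sqrt D)\big)/D$ gives the same answers as $I/D$. For separable $\sigma$ and $d_A\ge384^2$,

$$\|\rho-\sigma\|_1\ge\frac{\sqrt D/16-12\sqrt d}{4\sqrt D}\ge\frac1{128}. \qquad∎$$

## References

[1] Y.-C. Ma and M.-H. Yung, *Transforming Bell's inequalities into state classifiers with machine learning*, arXiv:1705.00813.

[2] J. Gao *et al.*, *Experimental machine learning of quantum states*, arXiv:1712.00456.

[3] J. Szangolies, H. Kampermann and D. Bruß, *Detecting entanglement of unknown quantum states with random measurements*, arXiv:1504.08225.

[4] D. Koutný *et al.*, *Deep learning of quantum entanglement from incomplete measurements*, arXiv:2205.01462.

[5] D. Lu *et al.*, Phys. Rev. Lett. **116**, 230501 (2016).

[6] C. Carmeli, T. Heinosaari, A. Karlsson, J. Schultz and A. Toigo, Phys. Rev. Lett. **116**, 230403 (2016).

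[7] P. Liu, Z. Liu, S. Chen and X. Ma, *Fundamental limitation on the detectability of entanglement*, arXiv:2208.02518.

[8] G. Aubrun and S. Szarek, *Dvoretzky's theorem and the complexity of entanglement detection*, Discrete Analysis 2017:1.

[9] C. Bădescu and R. O'Donnell, *Lower bounds for testing complete positivity and quantum separability*, arXiv:1905.01542.

[10] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[11] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).

[12] U. Haagerup and S. Thorbjørnsen, Doc. Math. **4**, 341 (1999).

[13] G. Pisier, *Random matrices and subexponential operator spaces*, arXiv:1212.2053, section "Subexponential operator spaces".

[14] J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).

[15] Y. Gordon, in *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. **1317**, 84 (1988).

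[16] Y. Plan and R. Vershynin, IEEE Trans. Inf. Theory **59**, 482 (2013).

[17] G. Aubrun and S. Szarek, Phys. Rev. A **73**, 022109 (2006).

[18] G. Aubrun, S. Szarek and D. Ye, Comm. Pure Appl. Math. **67**, 129 (2014).

[19] G. Pisier, *Quantum expanders and geometry of operator spaces*, arXiv:1209.2059.

[20] G. Aubrun and S. Szarek, *Alice and Bob Meet Banach* (American Mathematical Society, 2017).
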